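\documentclass[12pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\newcommand{\End}{\operatorname{End}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\gen}[1]{\langle #1\rangle}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}

\title{A direct solution of a Dirichlet problem in\\ noncommutative potential theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\parskip=6pt
\maketitle

\begin{abstract}
We give a short, self-contained proof of Wu's theorem that a hermitian metric on a trivial Hilbert bundle over the boundary of a compact Riemann surface has a unique flat extension, with the same regularity. The extension comes from an orthogonal decomposition of a Hardy space on the universal cover, and its boundary behavior from the Poisson and Cauchy integrals.
\end{abstract}

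\section{Introduction}
Fix a complex Hilbert space $(V,\gen{\cdot,\cdot})$, not necessarily separable. We write $\End V$ for its algebra of bounded operators, $\End^\times V$ for the invertible ones, and $\End^+V$ for those that are also positive. Let $\overline M$ be a compact connected Riemann surface with interior $M$ and boundary $\partial M\neq\emptyset$. A map $P:\overline M\to\End^+V$ defines a hermitian metric $\gen{P(z)v,w}$ on $\overline M\times V$. Where $P$ is $C^2$ the metric has curvature $R^P=\bar\partial(P^{-1}\partial P)$, and it is called flat if $R^P=0$. The purpose of this paper is to give a simpler proof of the main theorem of \cite{Wu}:

\begin{thm}[Wu]\label{main}
Let $\mathcal C$ be one of the classes $C^0$, $C^\infty$, $C^\omega$, or $C^{k,\alpha}$ with $k=0,1,2,\dots$ and $0<\alpha<1$. For every $F\in\mathcal C(\partial M,\End^+V)$ there is exactly one $P\in\mathcal C(\overline M,\End^+V)\cap C^2(M,\End^+V)$ that is flat on $M$ and equals $F$ on $\partial M$.
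\end{thm}

For $\dim V<\infty$ the subject begins with the factorization theorem of Wiener and Masani \cite{WM} on the disc. Coifman, Cwikel, Rochberg, Sagher and Weiss \cite{CCRSW} obtain the corresponding metrics by interpolating norms. Donaldson \cite{Don} and Coifman and Semmes \cite{CS} solve Dirichlet problems over more general bases. Recently Lahiry \cite{La} has factored matrix weights on a finite union of intervals by applying the Wiener--Masani theorem on the universal cover of the complement. His factor has the prescribed boundary behavior almost everywhere, and is continuous up to the open intervals on which the weight is real analytic.

For separable $V$, factorization on the disc is due to Devinatz \cite{De} and Douglas \cite{Do}; see also \cite{He,RR}. Lempert \cite{Le} solves the Dirichlet problem on the disc for arbitrary $V$ by a continuity method, and derives H\"older regularity from the implicit function theorem, Privalov's theorem and reflection. The only proof of the full Theorem \ref{main} known to us is Wu's. It uses Lempert's regularity theorem, Schauder estimates for the linearized equation, two nested continuity arguments, and approximation by real analytic data.

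The proof below needs none of these, because it writes the solution down. Lift $F$ to a function $W$ on the boundary of the universal covering disc. The lifted metric at a point $a$ is
\[
v\longmapsto\min_{f(a)=v}\int\gen{Wf,f}\,d\mu_a ,
\]
where $f$ ranges over the $V$-valued Hardy space and $\mu_a$ is harmonic measure. This expression is invariant under deck transformations, so it descends to $M$. An orthogonal decomposition shows that it has the form $H^*H$ with $H$ holomorphic, so it is flat. It is squeezed between the harmonic and arithmetic means of $W$, which gives continuity in norm at the boundary. A single Cauchy integral for $H$ gives all higher regularity.

The ingredients have a history. Passing to the universal cover is an old device in function theory, used for flat Hilbert bundles by Abrahamse and Douglas \cite{AD}; its use in \cite{La} is the closest to ours. Wu himself suggested that a global factorization might replace his a priori estimates. Lemma \ref{factor} is the classical Wold decomposition argument (see \cite{He,RR}), and the minimum above is Szeg\H o's extremal problem in the form used in interpolation theory \cite{CCRSW}. Lemma \ref{holder} is a local, operator-valued version of the fact that Toeplitz operators with bounded antiholomorphic symbols preserve H\"older classes \cite{Ha,Sh}. Uniqueness comes from the maximum principle, as in \cite{CS,Le,Wu}. Our contribution is to show that, in local form, these linear arguments give all of Theorem \ref{main}, in the operator norm and for arbitrary $V$. We prove each of them, and quote only uniformization, the reflection principle, and textbook facts on $H^2$ and subharmonic functions.

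Section \ref{pre} describes the universal cover and constructs a flat metric on the disc. Section \ref{est} studies that metric near the circle, and Section \ref{pf} deduces Theorem \ref{main}.

\section{Preliminary lemmas}\label{pre}
Regularity of operator-valued maps always refers to the operator norm, and H\"older conditions on noncompact sets are meant locally. Inner products are linear in the first variable. Let $D$ be the unit disc and $\sigma$ normalized arc length on $\partial D$. Integrals are over $\partial D$ unless limits are shown. For $a\in D$ put
\[
c_a(\zeta)=\frac1{1-\bar a\zeta},\qquad d\mu_a=(1-|a|^2)\,|c_a|^2\,d\sigma .
\]
Thus $\mu_a$ is the Poisson probability measure at $a$. An automorphism $\gamma$ of $D$ carries $\mu_a$ to $\mu_{\gamma(a)}$.

The Hardy space $\cH$ consists of the maps $f(z)=\sum_{n\ge0}z^nv_n$ from $D$ to $V$ with $\sum\|v_n\|^2<\infty$. Each such map takes values in a separable subspace, so the usual facts hold for any $V$. Namely, $f$ has nontangential limits almost everywhere, and these identify $\cH$ with the closed span of the $\zeta^nv$, $n\geq 0$, in $L^2(\sigma,V)$, with inner product $(f,g)=\int\gen{f,g}\,d\sigma$. The space is stable under $f\mapsto f\circ\gamma$, and if $f(a)=0$ then $f/(z-a)\in\cH$. The Poisson and Cauchy formulas read
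\[
f(a)=\int f\,d\mu_a,\qquad \gen{f(a),v}=(f,c_av).
\]

We use the reflection principle in the following form \cite[Theorem 11.14]{Ru}. If $\psi$ is holomorphic on the open upper half of a disc centered on $\mathbb R$, and $\operatorname{Im}\psi\to0$ at the diameter, then $\psi$ extends holomorphically to the disc, with $\psi(\bar w)=\overline{\psi(w)}$. It gives the standard picture of the universal cover.

\begin{lem}\label{cover}
The universal cover of $\overline M$ can be realized as $\pi:D\cup I\to\overline M$, where $I=\pi^{-1}(\partial M)$ is open in $\partial D$ and, in charts, $\pi$ is locally the restriction of a biholomorphic map. The deck transformations are M\"obius automorphisms of $D$ that preserve $I$.
\end{lem}

\begin{proof}
Let $X$ be the universal cover, with the lifted charts. Its interior is simply connected and noncompact, so the uniformization theorem gives a biholomorphic map $\phi$ of the interior onto $\mathbb C$ or $D$. As $x$ tends to a point of $\partial X$, $\phi(x)$ leaves every compact subset of the target. If the target were $\mathbb C$, then $1/\phi$ would tend to $0$ along a boundary arc, and by reflection would vanish identically near it. So the target is $D$, and $|\phi|\to1$ at $\partial X$.

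On a half-disc chart with coordinate $w$ that avoids $\phi^{-1}(0)$, write $\phi=e^{i\psi}$. Then $\operatorname{Im}\psi$ is positive and tends to $0$ at the diameter, so $\psi$ extends by reflection. As $\operatorname{Im}\psi$ has the sign of $\operatorname{Im}w$, there is no critical point on the diameter. Hence $\phi$ extends to an open map $X\to\overline D$, locally biholomorphic in charts, that sends $\partial X$ into $\partial D$. This map is injective: otherwise two disjoint open sets would have images that overlap, and hence overlap within $D$. So $\phi$ identifies $X$ with an open subset $D\cup I$ of $\overline D$. A deck transformation is a M\"obius map on $D$, and by continuity also on $I$.
\end{proof}

A \emph{weight} is a Bochner measurable map $W:\partial D\to\End^+V$ such that $\lambda^{-1}\le W\le\lambda$ for some number $\lambda\geq 1$. Let $\cH_W$ be the space $\cH$ with the equivalent inner product
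\[
(f,g)_W=\int\gen{Wf,g}\,d\sigma .
\]

\begin{lem}\label{factor}
For every weight $W$ there is a holomorphic $G:D\to\End^\times V$ such that $f\mapsto Gf$ is a unitary map of $\cH$ onto $\cH_W$.
\end{lem}

\begin{proof}
Let $E$ be the orthogonal complement in $\cH_W$ of $z\cH=\{f:f(0)=0\}$. Evaluation at $0$ is a bounded linear bijection $E\to V$, so by polar decomposition there is a unitary $J:V\to E$. Multiplication by $z$ is an isometry of $\cH_W$, whence $z^n\cH=z^nE\oplus z^{n+1}\cH$ orthogonally. Since $\bigcap_n z^n\cH=0$, we get $\cH_W=\bigoplus_{n\ge0}z^nE$. Therefore
\[
U:\cH\to\cH_W,\qquad U\Big(\sum z^nv_n\Big)=\sum z^nJv_n,
\]
is unitary. Define $G(z)v=(Jv)(z)$. The Taylor coefficients of $G$ are operators of norm at most $\lambda^{1/2}$, so $G$ is holomorphic. Point evaluations are continuous, so $Uf=Gf$.

Let $a\in D$. The operator $G(a)$ is onto, because the range of $U$ contains the constants. If $G(a)v=0$, then $Uv/(z-a)$ lies in $\cH$, and so equals $Uf$ for some $f\in\cH$. Then $Uv=U\big((z-a)f\big)$, hence $v=(z-a)f$, and $z=a$ gives $v=0$.
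\end{proof}

From here to the end of Section \ref{est}, we fix a weight $W$ and set
\[
H=G^{-1},\qquad P=H^*H .
\]
Then $P:D\to\End^+V$ is real analytic. It is flat, since $P^{-1}P_z=H^{-1}H'$ is holomorphic.

\begin{lem}\label{extremal}
For $a\in D$ and $v\in V$,
\begin{equation}\label{min}
\gen{P(a)v,v}=\min\Big\{\int\gen{Wf,f}\,d\mu_a\ :\ f\in\cH,\ f(a)=v\Big\}.
\end{equation}
Consequently, if $\gamma$ is an automorphism of $D$ and $W\circ\gamma=W$, then $P\circ\gamma=P$.
\end{lem}

\begin{proof}
By Lemma \ref{factor}, $Hf\in\cH$ and $(c_af,c_af)_W=(c_aHf,c_aHf)$. Multiplying by $1-|a|^2$ and using the Poisson formula,
\[
\int\gen{Wf,f}\,d\mu_a=\int\|Hf\|^2\,d\mu_a\ \ge\ \|H(a)v\|^2=\gen{P(a)v,v}.
\]
Equality holds for $f=GH(a)v$. If $W\circ\gamma=W$, then $f\mapsto f\circ\gamma$ is a bijection from the competitors at $\gamma(a)$ to those at $a$, and it preserves the integral.
\end{proof}

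\section{Boundary estimates}\label{est}
The weight obtained by lifting $F$ will be regular only on the set $I$ of Lemma \ref{cover}, so we need a local result. Let $\mathcal C$ be any of the classes in Theorem \ref{main}.

\begin{thm}\label{boundary}
Suppose the weight $W$ is of class $\mathcal C$ on an open set $I\subset\partial D$. Then $P$, extended by $W$ on $I$, is of class $\mathcal C$ on $D\cup I$.
\end{thm}

We treat continuity first. When $\dim V=1$, the next lemma is the inequality between the harmonic, geometric and arithmetic means.

\begin{lem}\label{means}
For $a\in D$,
\begin{equation}\label{squeeze}
\Big(\int W^{-1}\,d\mu_a\Big)^{-1}\le P(a)\le\int W\,d\mu_a .
\end{equation}
Hence $\|G\|\le\lambda^{1/2}$ on $D$, and $P(a)\to W(\zeta_0)$ in norm as $a$ tends to a point $\zeta_0$ of continuity of $W$.
\end{lem}

\begin{proof}
For the upper bound take $f\equiv v$ in \eqref{min}. For the lower bound let $B=\int W^{-1}d\mu_a$ and $u=B^{-1}v$. Every competitor $f$ has $\int f\,d\mu_a=v$, so
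\[
0\le\int\|W^{1/2}f-W^{-1/2}u\|^2\,d\mu_a=\int\gen{Wf,f}\,d\mu_a-\gen{B^{-1}v,v}.
\]
This proves \eqref{squeeze}, and in particular $GG^*=P^{-1}\le\lambda$. As $a\to\zeta_0$ the measures $\mu_a$ concentrate at $\zeta_0$, so both ends of \eqref{squeeze} tend in norm to $W(\zeta_0)$. The self-adjoint operator between them does too.
\end{proof}

For higher regularity we represent $H$ by a Cauchy integral. Let $u,v\in V$ and $g=Gv\in\cH$, so that $\|g\|\le\lambda^{1/2}\|v\|$ almost everywhere on $\partial D$. The Cauchy formula and Lemma \ref{factor} give, for $z\in D$,
\begin{equation}\label{cauchy}
\gen{H(z)u,v}=(Hu,c_zv)=(u,c_zg)_W=\int\frac{\gen{W(\zeta)u,g(\zeta)}}{1-z\bar\zeta}\,d\sigma(\zeta).
\end{equation}
All we shall use about $g$ is that it lies in $\cH$ and satisfies this bound.

\begin{lem}\label{holder}
If $W$ is $C^{k,\alpha}$ on an open set $I\subset\partial D$, then $H$ has a $C^{k,\alpha}$ extension to $D\cup I$.
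\end{lem}

\begin{proof}
Fix a short compact arc $K\subset I$. The constants $C$ below are uniform in $\zeta_0\in K$. There is a polynomial $T(\zeta)$ of degree at most $k$, with coefficients in $\End V$ depending on $\zeta_0$, such that
\begin{equation}\label{taylor}
\|W(\zeta)-T(\zeta)\|\le C|\zeta-\zeta_0|^{k+\alpha}\qquad\text{for all }\zeta\in\partial D .
\end{equation}
Indeed, take the Taylor polynomial of degree $k$ of $t\mapsto W(\zeta_0e^{it})$ at $0$, substitute the power series of $t=-i\log(\zeta/\zeta_0)$ in $\zeta-\zeta_0$, and drop the terms of degree greater than $k$. This gives \eqref{taylor} near $\zeta_0$. Elsewhere it holds because $W$ and $T$ are bounded.

Differentiating \eqref{cauchy} $k+1$ times gives
\[
\gen{H^{(k+1)}(z)u,v}=(k+1)!\int\big\langle W(\zeta)u,\ \zeta^{k+1}c_z(\zeta)^{k+2}g(\zeta)\big\rangle\,d\sigma(\zeta).
\]
The second entry belongs to $\zeta^{k+1}\cH$, so it is orthogonal to $Tu$, and we may replace $W$ by $W-T$. Take $z=r\zeta_0$ with $0\le r<1$. Then $1-r\le|\zeta-z|$ and $|\zeta-\zeta_0|\le2|\zeta-z|$, while $|c_z(\zeta)|=|\zeta-z|^{-1}$. Taking the supremum over unit vectors $u,v$, we obtain
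\begin{equation}\label{growth}
\|H^{(k+1)}(r\zeta_0)\|\le C\int\big(1-r+|\zeta-\zeta_0|\big)^{\alpha-2}\,d\sigma(\zeta)\le C(1-r)^{\alpha-1}.
\end{equation}

We finish by the argument of Hardy and Littlewood (cf.\ \cite[Theorem 5.1]{Du}). Consider two points $z_j=r_je^{it_j}$ with $1/2\le r_j<1$, $e^{it_j}\in K$, and $\delta=|r_1-r_2|+|t_1-t_2|<1/2$. Join them by two radial segments and an arc of radius $\min(r_1,r_2)-\delta$. Integrating \eqref{growth} along this path,
\[
\|H^{(k)}(z_1)-H^{(k)}(z_2)\|\le C\int_0^{2\delta}s^{\alpha-1}\,ds+C\delta\cdot\delta^{\alpha-1}\le C\delta^\alpha .
\]
So $H^{(k)}$ is uniformly $\alpha$-H\"older up to $K$, and the derivatives of lower order are Lipschitz. The lemma follows.
\end{proof}

\begin{lem}\label{analytic}
If $W$ is real analytic near $\zeta_0\in\partial D$, then $H$ extends holomorphically across $\zeta_0$.
\end{lem}

\begin{proof}
Let $\widetilde W$ be the holomorphic extension of $W$ to a neighborhood of $\zeta_0$, and let $\Delta=\{|z-\zeta_0|<\rho\}$ be relatively compact in that neighborhood. Since $(\widetilde W(z)u,c_zg)=\gen{\widetilde W(z)u,g(0)}$, for $z\in\Delta\cap D$ we can rewrite \eqref{cauchy} as
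\[
\gen{H(z)u,v}=\gen{\widetilde W(z)u,g(0)}+\int\Big\langle\zeta\,\frac{W(\zeta)-\widetilde W(z)}{\zeta-z}\,u,\ g(\zeta)\Big\rangle\,d\sigma(\zeta).
\]
The difference quotient is holomorphic in $z\in\Delta$ and bounded on $\Delta\times\partial D$. So the right side is holomorphic on all of $\Delta$, sesquilinear in $u,v$, and bounded by $C\|u\|\|v\|$. By Cauchy's estimates its Taylor coefficients at $\zeta_0$ are $\gen{H_nu,v}$, for operators $H_n$ with $\|H_n\|\le C\rho^{-n}$. The series $\sum H_n(z-\zeta_0)^n$ is the required extension.
\end{proof}

Theorem \ref{boundary} now follows. Lemma \ref{means} gives the case $C^0$, and with it the boundary values in every case. Since $P=H^*H$, Lemma \ref{holder} gives the cases $C^{k,\alpha}$ and $C^\infty$, and Lemma \ref{analytic} gives the case $C^\omega$.

\section{Proof of Theorem \ref{main}}\label{pf}
\begin{proof}[Existence]
Take $\pi:D\cup I\to\overline M$ from Lemma \ref{cover}, and define
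\[
W=F\circ\pi\ \text{ on }I,\qquad W=\mathrm{Id}\ \text{ on }\partial D\setminus I .
\]
This is a Borel map into the compact set $F(\partial M)\cup\{\mathrm{Id}\}\subset\End^+V$, hence a weight. It is of class $\mathcal C$ on $I$, and it is invariant under deck transformations. (We do not need to know that $\partial D\setminus I$ has measure zero.) By Theorem \ref{boundary}, the associated flat metric $H^*H$ extends to a map of class $\mathcal C$ on $D\cup I$ that equals $F\circ\pi$ on $I$. By Lemma \ref{extremal} this map is invariant under deck transformations, so it is $P\circ\pi$ for some $P:\overline M\to\End^+V$. As $\pi$ is locally biholomorphic, $P$ is of class $\mathcal C$ on $\overline M$, real analytic and flat on $M$, and equal to $F$ on $\partial M$.
\end{proof}

\begin{proof}[Uniqueness]
Let $Q\in C^0(\overline M,\End^+V)\cap C^2(M,\End^+V)$ be any flat extension of $F$, and put $N=P^{-1/2}QP^{-1/2}$. By the construction of $P$, on a small chart in $M$ there is an invertible holomorphic $G$ with $G^*PG=\mathrm{Id}$. Then $P^{1/2}G$ is unitary, so $S=G^*QG$ is unitarily equivalent to $N$ at each point. Since $Q$ is flat,
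\[
A=S^{-1}S_z=G^{-1}(Q^{-1}Q_z)G+G^{-1}G_z
\]
satisfies $A_{\bar z}=0$. From $S_z=SA$, $(S^{-1})_z=-AS^{-1}$ and their adjoints, we get
\[
S_{z\bar z}=A^*SA\ge0,\qquad (S^{-1})_{z\bar z}=AS^{-1}A^*\ge0 .
\]
Thus the continuous functions $\|N^{\pm1}\|=\sup_{\|v\|=1}\gen{S^{\pm1}v,v}$ are locally suprema of subharmonic functions, and so are subharmonic on $M$. They equal $1$ on $\partial M$. By the maximum principle $N\le\mathrm{Id}$ and $N^{-1}\le\mathrm{Id}$. Hence $N=\mathrm{Id}$, that is, $Q=P$.
\end{proof}

\end{document}
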